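\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[The Aronson--B\'enilan Estimate with Fractional Pressure]{The Aronson--B\'enilan Estimate for Porous Medium Equations with Fractional Pressure in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The sharp Aronson--B\'enilan estimate is proved for the equation $u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u^{m-1})$ in every dimension $N\ge2$, when $m\ge 2$ and $s(N+4-2s)\le2$: the divergence of the velocity never exceeds its value in the explicit Barenblatt solution. The estimate holds for positive classical solutions and for their limits, which may start from any finite measure. The proof rests on an exact expansion around the Barenblatt profile that is tangent to the solution. Counterexamples show that the bound is not propagated when $1<m<2$ or $s(N+4-2s)>4$.
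\end{abstract}

\maketitle

\section{Introduction}

Solutions of degenerate diffusion equations are not smooth, and two-sided bounds on their second derivatives cannot be expected. A one-sided bound may survive. For the Porous Medium Equation (PME), written as $u_t=\nabla\cdot(u\nabla p)$ with the pressure $p=u^{m-1}$ and $m>1$, Aronson and B\'enilan~\cite{AB} found that nonnegative solutions in $\R^N$ satisfy
\begin{equation}\label{eq:ABlocal}
 -\Delta p\le \frac{N}{(N(m-1)+2)\,t},
\end{equation}
with equality on the support of the Barenblatt solution. In other words, no flow expands faster than the self-similar one. This nonlinear counterpart of the Li--Yau inequality~\cite{LY} underlies much of the theory of the PME, including the regularity of solutions and free boundaries~\cite{CF} and the existence of initial traces~\cite{AC}; see~\cite{Vbook}.

This paper concerns the equation with fractional pressure
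\begin{equation}\label{eq:main}
 u_t=\nabla\cdot(u\nabla p),\qquad p=(-\Delta)^{-s}u^{m-1},
\end{equation}
in $\R^N$, with $N\ge 2$, $0<s<1$ and $m>1$. For $m=2$, weak solutions with finite speed of propagation were constructed by Caffarelli and V\'azquez~\cite{CV1}. Their H\"older continuity and large time behaviour are studied in~\cite{CSV,CV2}, and recently for anisotropic kernels in~\cite{CGPS}. General exponents $m$ are treated by Biler, Imbert and Karch~\cite{BIK} and by Imbert~\cite{Imbert}. In particular, the self-similar solutions are found in~\cite{BIK} to be
\begin{equation}\label{eq:Bar}
 U(x,t)^{m-1}=\frac{\kappa N\beta}{t}\big(R^2t^{2\beta}-|x|^2\big)_+^{1-s},\qquad \beta=\frac1{N(m-1)+2-2s},
\end{equation}
with the constant $\kappa$ in~\eqref{eq:cap} below. They satisfy $-\Delta p=N\beta/t$ inside their support. For two other fractional versions of the PME, Huang~\cite{Huang} showed that profiles of the classical form exist only for special pairs $(m,s)$, and proposed explicit profiles as a guide to quantitative estimates. For~\eqref{eq:main}, the estimate suggested by~\eqref{eq:Bar} is
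\begin{equation}\label{eq:AB}
 -\Delta p=(-\Delta)^{1-s}u^{m-1}\le\frac{N\beta}{t}.
\end{equation}

Nonlocal inequalities of this type are scarce. The question of a nonlocal Li--Yau inequality, raised in~\cite{Garofalo}, was answered for the fractional heat equation by Weber and Zacher~\cite{WZ}, through a reduction to the heat kernel that uses linearity. Kr\"ass and Zacher~\cite{KZ} treat the PME on graphs under a curvature condition. We know of no estimate like~\eqref{eq:AB}, with any constant, for any $s\in(0,1)$ and $N\ge2$. Equation~\eqref{eq:main} has no comparison principle~\cite{CV1,STV}. Moreover, the time derivative of $\Delta p$ at a point involves the increments of the velocity $-\nabla p$ over all distances, and for $N\ge2$ a bound on the divergence of a field gives no sign to its increments.

We work under the condition
\begin{equation}\label{eq:range}
 m\ge 2,\qquad s(N+4-2s)\le 2 .
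\end{equation}
It includes all $s\le 2/(N+4)$. It reads $s\le(3-\sqrt5)/2\approx0.38$ for $N=2$ and $s\le(7-\sqrt{33})/4\approx 0.31$ for $N=3$. Our results are the following.
\begin{enumerate}
\item Under~\eqref{eq:range}, every positive classical solution satisfies~\eqref{eq:AB}. More precisely, for every $t_0>0$,
\begin{equation}\label{eq:prop}
 -\Delta p(\cdot,0)\le\frac{N\beta}{t_0}\quad\Longrightarrow\quad -\Delta p(\cdot,t)\le\frac{N\beta}{t+t_0}\quad\text{for } t>0 .
\end{equation}
No symmetry, concavity or smallness is assumed (Theorem~\ref{thm:AB}).
\item Under~\eqref{eq:range}, every finite nonnegative measure is the initial datum of a weak solution satisfying~\eqref{eq:AB}. For this solution $u^{m-1}(t)\in H^{1-s}\cap W^{1,1}_{\rm loc}$ at every $t>0$, and the occupied volume obeys the sharp bound
\[
 |\{u(t_2)>0\}|\le (t_2/t_1)^{N\beta}\,|\{u(t_1)>0\}|,\qquad 0<t_1<t_2
\]
(Theorem~\ref{thm:weak}).
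\item The implication~\eqref{eq:prop} is false if $1<m<2$, and also if $s(N+4-2s)>4$ (Theorem~\ref{thm:counter}). Thus for~\eqref{eq:prop} the first condition in~\eqref{eq:range} is optimal, and the second is optimal up to a factor of two. Neither obstruction exists for the PME.
\end{enumerate}

The explicit profile enters the proof directly. At a maximum point of $-\Delta p$ we choose the translated Barenblatt profile that has the same value, gradient and fractional Laplacian as $u^{m-1}$. The two functions are not ordered. However, the time derivative of $\Delta p$ is quadratic in $u^{m-1}$, so it can be expanded exactly around this profile, and each term of the expansion turns out to have a sign.

The linear terms are computed in Section~\ref{sec:id}, and the quadratic term is treated in Section~\ref{sec:weighted}. The estimate is proved for positive solutions in Section~\ref{sec:AB} and extended to weak solutions in Section~\ref{sec:weak}. The counterexamples are in Section~\ref{sec:counter}, and Appendix~\ref{app:exist} contains the construction of positive classical solutions.

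\section{Velocities of the Barenblatt profiles and other identities}\label{sec:id}

We write $\sigma=1-s$ and $L=(-\Delta)^\sigma$. With $K(y)=c_{N,\sigma}|y|^{-N-2\sigma}$, the operators $L$ and $b[v]=\nabla(-\Delta)^{-s}v$ are
\begin{align}
 Lv(x)&=\pv\int K(y)\big(v(x)-v(x+y)\big)\,dy,\notag\\
 b[v](x)&=\frac1{2\sigma}\int yK(y)\big(v(x+y)-v(x)\big)\,dy.\label{eq:b}
\end{align}
Let $\mathcal A$ be the class of bounded functions in $C^\sigma(\R^N)$ that are smooth near the origin. If $s<1/2$, as in~\eqref{eq:range}, the integral~\eqref{eq:b} converges absolutely for $v\in\mathcal A$. The case $s\ge1/2$ occurs only in Section~\ref{sec:counter}. There $v$ is the sum of a constant and an integrable function, and~\eqref{eq:b} is a principal value at infinity. In both cases $b[v]$ is a bounded continuous gradient field, smooth where $v$ is smooth, and $\nabla\cdot b[v]=-Lv$ in the sense of distributions.

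Put $X(y)=-\nabla K(y)=(N+2\sigma)K(y)\,y/|y|^2$. For a vector field $F$ that is smooth near the origin and grows at most linearly, define
\[
 \T(F)=\pv\int X(y)\cdot\big(F(y)-F(0)-DF(0)y\big)\,dy .
\]
The same functional centred at $x$ is denoted by $\T_x$. The definition gives
\begin{equation}\label{eq:Tdil}
 \T(v\,y)=-(N+2\sigma)Lv(0).
\end{equation}
If $F$ and its derivatives are bounded, or if $F\in W^{1,1}$ has compact support, an integration by parts gives
\begin{equation}\label{eq:Tdiv}
 \T(F)=-L(\nabla\cdot F)(0).
\end{equation}

The translated Barenblatt profiles are the functions
\begin{equation}\label{eq:cap}
 V(y)=\kappa\Lambda\big(R^2-|y-a|^2\big)_+^\sigma,\qquad \kappa=\frac{\Gamma(N/2)}{4^\sigma\Gamma(1+\sigma)\Gamma(N/2+\sigma)},
\end{equation}
with $\Lambda>0$. In this section the ball $\Omega=B_R(a)$ contains the origin. We use two classical formulas:
\begin{equation}\label{eq:classical}
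 LV=\Lambda,\qquad L\big[(R^2-|y-a|^2)_+^{\sigma-1}P(y)\big]=0\qquad\text{in }\Omega,
\end{equation}
where $P$ is any harmonic polynomial. The first is due to Getoor~\cite{Getoor}. For the second, Poisson's formula expresses the function in brackets as an integral of the Martin kernels $(R^2-|y-a|^2)_+^{\sigma}|y-z|^{-N}$, $z\in\partial\Omega$, which are $L$-harmonic in $\Omega$~\cite{Bogdan}.

\begin{lemma}\label{lem:Z}
The field $Z(y)=b[V](y)-b[V](0)+\frac\Lambda N y$ vanishes in $\overline\Omega$ and is a positive multiple of $y-a$ outside $\overline\Omega$. In particular $X\cdot Z\ge0$.
\end{lemma}

\begin{proof}
The field $b[V]+\frac\Lambda N(y-a)$ is continuous and radial about $a$. Its divergence $\Lambda-LV$ is zero in $\Omega$ and positive outside $\overline\Omega$. Hence it vanishes in $\overline\Omega$ and points outward elsewhere. Since it vanishes at the origin, it equals $Z$. Finally, $y\cdot(y-a)>0$ when $|y-a|\ge R>|a|$.
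\end{proof}

The next lemma says that the equation linearized at $V$ acts on the Laplacian of the pressure through a nonnegative kernel.

\begin{lemma}\label{lem:Psi}
There is a function $\Psi\ge0$ in $C^1(\R^N\setminus\{0\})$, equal to zero outside $\Omega$, with the following property. If $h$ is $C^1$ and subharmonic near $\overline\Omega$, smooth near the origin, and $\Delta h(0)=0$, then
\begin{equation}\label{eq:Psi}
 \T(V\nabla h)=\int\Psi\,d(\Delta h).
\end{equation}
\end{lemma}

\begin{proof}
In the variable $\eta=y/|y|^2$ we have $R^2-|y-a|^2=|y|^2\Theta(\eta)$, where
\[
 \Theta(\eta)=(R^2-|a|^2)|\eta|^2+2a\cdot\eta-1 .
\]
The set $\{\Theta\le0\}$ is a ball containing $\eta=0$. Let $\eta_0$ be its centre. Since $VX=c\,y|y|^{-N-2}\Theta_+^\sigma$ with $c>0$, and $y\cdot\nabla_y=-\eta\cdot\nabla_\eta$,
\[
 -\nabla\cdot(VX)=c\,|y|^{-N-2}\,(2+\eta\cdot\nabla_\eta)\Theta_+^\sigma .
\]
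Let $H$ be the solution of $\Delta H=\Theta_+^\sigma$ that is radial about $\eta_0$ and vanishes on $\{\Theta\le0\}$. Then $\Delta(\eta\cdot\nabla H)=(2+\eta\cdot\nabla)\Theta_+^\sigma$. Therefore the Kelvin transform
\[
 \Psi(y)=c\,|y|^{2-N}\,\eta\cdot\nabla H(\eta)
\]
makes the continuous field $VX+\nabla\Psi$ divergence free in $\R^N\setminus\{0\}$. Where $\Theta>0$, the gradient $\nabla H$ is a positive multiple of $\eta-\eta_0$, and $\eta\cdot(\eta-\eta_0)>0$ because $|\eta-\eta_0|>|\eta_0|$. Hence $\Psi\ge0$. Near the origin, $\Psi+|y||\nabla\Psi|=O(|y|^{-N-2\sigma})$.

As $\Delta h$ attains its minimum value $0$ at the origin, the Taylor polynomial $P$ of $h$ of degree three is harmonic. So is $(y-a)\cdot\nabla P$, and
\[
 \nabla\cdot(V\nabla P)=-2\sigma\kappa\Lambda\,(R^2-|y-a|^2)_+^{\sigma-1}\,(y-a)\cdot\nabla P .
\]
Thus $\T(V\nabla P)=0$ by~\eqref{eq:Tdiv} and~\eqref{eq:classical}, and we may assume $h=O(|y|^4)$. Two integrations by parts then give
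\[
 \int_{|y|>r}VX\cdot\nabla h\,dy=\int_{|y|>r}\Psi\,d(\Delta h)+O(r^{2-2\sigma}),
\]
and we let $r\to0$.
\end{proof}

\section{A weighted inequality for \texorpdfstring{$\nabla(-\Delta)^{-s}$}{the fractional gradient}}\label{sec:weighted}

For $g\in\mathcal A$ with $g(0)=0$ and $\nabla g(0)=0$, the quadratic term of our expansion is the absolutely convergent integral
\[
 Q(g)=\T\big(g\,(b[g]-b[g](0))\big)=\int g(y)\,X(y)\cdot\big(b[g](y)-b[g](0)\big)\,dy .
\]

\begin{theorem}\label{thm:Q}
If $s(N+4-2s)\le2$, then $Q(g)\ge0$, with equality only for $g=0$.
\end{theorem}

The use of the Mellin transform for inequalities of this kind goes back to C\'ordoba, C\'ordoba and Fontelos~\cite{CCF}, and was extended to radial functions in $\R^N$ by Dong~\cite{Dong}. Here $g$ has no symmetry, and all spherical harmonics have to be considered.

\subsection{Reduction to a Mellin multiplier}
Let $r=|y|$, and let $Y$ be a real spherical harmonic of degree $l$ with unit $L^2$ norm. The formula for Fourier transforms of homogeneous functions~\cite[Ch.~IV, \S4]{SW} gives, for $2s-N<\Re\gamma<0$,
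\[
 (-\Delta)^{-s}\big(r^{\gamma-2s}Y\big)=\frac{\mu_l(\gamma)}{\gamma}\,r^\gamma Y,\qquad
 \mu_l(\gamma)=\frac{\gamma\,\Gamma\big(\frac{l-\gamma}2\big)\Gamma\big(\frac{N+l+\gamma}2-s\big)}{4^s\,\Gamma\big(\frac{l-\gamma}2+s\big)\Gamma\big(\frac{N+l+\gamma}2\big)} .
\]
Suppose first that $g=G(r)Y$ with $G\in C_c^\infty(0,\infty)$, and put $\widehat G(z)=\int_0^\infty G(r)r^{-z-1}dr$. Mellin inversion expresses $(-\Delta)^{-s}g$ as an integral over a vertical line in the above strip. We move this line to $\Re\gamma=3/2$. The only poles crossed are $\gamma=0$ for $l=0$ and $\gamma=1$ for $l=1$, and their residues form the affine Taylor polynomial of $(-\Delta)^{-s}g$ at the origin. Hence
\[
 y\cdot\big(b[g](y)-b[g](0)\big)=\frac{Y}{2\pi i}\int_{\Re\gamma=3/2}\mu_l(\gamma)\widehat G(\gamma-2s)\,r^\gamma\,d\gamma ,
\]
and, with $c_0=(N+2\sigma)c_{N,\sigma}$,
\[
 Q(g)=\frac{c_0}{2\pi i}\int_{\Re\gamma=3/2}\mu_l(\gamma)\,\widehat G(\gamma-2s)\,\widehat G(4-2s-\gamma)\,d\gamma .
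\]
Now move the line to $\gamma=2+2i\tau$. For $l=0$ and $l=2$ there is a simple pole $\mu_l(\gamma)\sim\varrho_l/(2-\gamma)$ on the new line. In both cases $\varrho_l>0$; for $l=0$ this uses $\Gamma(s-1)<0$. The pole contributes $\frac12c_0\varrho_l\widehat G(2\sigma)^2\ge0$, and the odd function $\Im\mu_l(2+2i\tau)$ drops out of the remaining principal value.

Orthogonal harmonics do not interact in $Q$. So for $g=\sum_jG_j(r)Y_j$ in $C_c^\infty(\R^N\setminus\{0\})$, with $Y_j$ of degree $l_j$,
\begin{equation}\label{eq:Qlower}
 Q(g)\ge\frac{c_0}\pi\sum_j\int_{\R}\Re\mu_{l_j}(2+2i\tau)\,\big|\widehat G_j(2\sigma+2i\tau)\big|^2\,d\tau .
\end{equation}
We show below that
\begin{equation}\label{eq:pos}
 \Re\mu_l(2+2i\tau)>0\qquad\text{for all } l\ge0,\ \tau\ne0 .
\end{equation}

Granting this, let $g$ be as in the theorem. Cutting off at the origin and at infinity and mollifying, we obtain $g_k\in C_c^\infty(\R^N\setminus\{0\})$ that converge to $g$ locally uniformly and are bounded in $C^\sigma(\R^N)$ and in $C^2$ near the origin. By~\eqref{eq:b}, $b[g_k]\to b[g]$ pointwise, and
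\[
 |g_k(y)|\le C\min(|y|^2,1),\qquad |b[g_k](y)-b[g_k](0)|\le C\min(|y|,1).
\]
By dominated convergence, $Q(g_k)\to Q(g)$ and the Mellin transforms converge on the line $\Re z=2\sigma$. Fatou's lemma gives~\eqref{eq:Qlower} for $g$, and the theorem follows.

\subsection{Positivity of the multiplier}
It is enough to prove~\eqref{eq:pos} for $\tau>0$. Set
\[
 \alpha=\frac l2-1,\qquad n=\frac N2+2-s,\qquad P(x)=\frac{\tau}{x^2+\tau^2}.
\]
The hypothesis of the theorem is $ns\le1$. The series for the digamma function gives
\[
 \Phi(x):=\frac{d}{dx}\arg\Gamma(x+i\tau)=\sum_{j\ge0}P(x+j).
\]
Consequently $\arg\mu_l(2+2i\tau)=\arctan\tau+S$, where
\[
 S=\int_0^s\big(\Phi(\alpha+z)-\Phi(\alpha+n+z)\big)\,dz .
\]
Since $\arctan\tau+\int_0^1P=\pi/2$, it suffices to show that $0<S<\int_0^1P$.

We split $S=S_1+S_2$, with
\[
 S_1=\int_{[\alpha,\alpha+s]\cup[\alpha+1,\alpha+1+s]}P,\qquad S_2=-\int_0^s\!\!\int_0^{n-2}\Phi'(z+1)\,dz_2\,dz_1,
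\]
where $z=l/2+z_1+z_2$. Both terms are positive. The rectangle of integration has area $s(n-2)\le1-2s$. For $x\ge1$,
\[
 -P'(x)=\frac{2x\tau}{(x^2+\tau^2)^2}<\frac{\tau}{x(x-1)+\tau^2}-\frac{\tau}{x(x+1)+\tau^2}.
\]
Summing these inequalities, in the spirit of Makai's proof of Mathieu's inequality~\cite{Makai}, we get
\begin{equation}\label{eq:S2}
 S_2<\iint\frac{\tau}{z(z+1)+\tau^2}\,dz_2\,dz_1 .
\end{equation}
Put $H_0=1/3$, $H_1=1/2$ and $H_l=1$ for $l\ge2$. The proof is completed by showing that
\begin{equation}\label{eq:two}
 S_2<(1-2s)\frac{\tau}{H_l+\tau^2}\le\int_0^1P-S_1 .
\end{equation}

\begin{description}
\item[Case $l\ge2$.] Here $z\ge1$, which gives the first inequality. As $\alpha\ge0$ and $P$ decreases on $[0,\infty)$, we have $S_1\le\int_0^{2s}P$, which gives the second.

\item[Case $l=1$.] The first inequality follows from $z(z+1)\ge3/4$. As $P$ is even, $\int_0^1P-S_1$ is the integral of $P$ over $[0,\frac12-s]\cup[\frac12+s,1]$. The mean of $x^2$ on this set is at most $1/2$, and $P$ is a convex decreasing function of $x^2$. The second inequality follows from Jensen's.

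\item[Case $l=0$.] Now $\int_0^1P-S_1=\int_s^{1-s}P$, and the mean of $x^2$ on $[s,1-s]$ is at most $1/3$. This gives the second inequality. For the first, insert in~\eqref{eq:S2} the Cauchy--Schwarz inequality
\[
 \frac1{W+\tau^2}\le\frac{H_0^2/W+\tau^2}{(H_0+\tau^2)^2},\qquad W=z(z+1).
\]
It remains to check that $J=\iint W^{-1}\le3(1-2s)$. If $N\ge3$, then $s<1/3$ and
\[
 J\le\int_0^{1/3}\log(1+1/z_1)\,dz_1<1 .
\]
If $N=2$, then $n-2=1-s$ and $1-2s\ge\sqrt5-2$, while
\[
 J\le\iint\frac1z=-s\log s-(1-s)\log(1-s)\le\log2<3(\sqrt5-2).
\]
\end{description}
This proves~\eqref{eq:two} and Theorem~\ref{thm:Q}.

\begin{remark}
As $\tau\to\infty$ we have $S\sim ns/\tau$ and $\int_0^1P\sim1/\tau$. The condition $s(N+4-2s)\le2$ is therefore also necessary for~\eqref{eq:pos}.
\end{remark}

\section{The estimate for positive solutions of \texorpdfstring{$u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u^{m-1})$}{the equation}}\label{sec:AB}

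A \emph{positive classical solution} of~\eqref{eq:main} is a solution such that, for some $\varepsilon>0$, the function $u(t)-\varepsilon$ is nonnegative, integrable, and $C^1$ in $t\ge0$ with values in every $H^k(\R^N)$. For $s<1/2$, such solutions exist globally for all data in this class (Appendix~\ref{app:exist}).

\begin{theorem}\label{thm:AB}
Let $N\ge2$ and assume~\eqref{eq:range}. Then every positive classical solution of~\eqref{eq:main} satisfies~\eqref{eq:prop}. In particular,
\[
 (-\Delta)^{1-s}u^{m-1}\le\frac{N}{(N(m-1)+2-2s)\,t}\qquad\text{for all }x\in\R^N,\ t>0 .
\]
\end{theorem}

The theorem follows from an inequality at a fixed time, whose extremals are exactly the Barenblatt profiles.

\begin{theorem}\label{thm:static}
Let $s(N+4-2s)\le2$. Suppose that $v\in\mathcal A$ is nonnegative, that $\Lambda=Lv(0)>0$, and that $Lv\le\Lambda$ in the sense of distributions. Then
\[
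 \T\big(v\,(b[v]-b[v](0))\big)\ge\frac{N+2\sigma}N\Lambda^2,
\]
with equality if and only if $v$ has the form~\eqref{eq:cap}.
\end{theorem}

\begin{proof}
We have $v(0)>0$, since otherwise $Lv(0)\le0$. Near the origin, a profile~\eqref{eq:cap} with $|a|<R$ satisfies
\[
 (V/\kappa\Lambda)^{1/\sigma}=R^2-|a|^2+2a\cdot y-|y|^2 .
\]
So we can choose $a$ and $R>|a|$ such that $g=v-V$ satisfies $g(0)=0$ and $\nabla g(0)=0$. With $Z$ as in Lemma~\ref{lem:Z},
\begin{multline*}
 v\,\big(b[v]-b[v](0)\big)=-\frac\Lambda Nv\,y+vZ\\
 +V\big(b[g]-b[g](0)\big)+g\,\big(b[g]-b[g](0)\big).
\end{multline*}
Define $h$ by $\nabla h=b[v]-b[v](0)+\frac\Lambda Ny$. Then $\Delta h=\Lambda-Lv\ge0$ and $\Delta h(0)=0$. On $\overline\Omega$ we have $Z=0$, and hence $b[g]-b[g](0)=\nabla h$. Applying $\T$ and using~\eqref{eq:Tdil} and~\eqref{eq:Psi}, we obtain the identity
\begin{multline}\label{eq:identity}
 \T\big(v\,(b[v]-b[v](0))\big)=\frac{N+2\sigma}N\Lambda^2+\int v\,X\cdot Z\,dy\\
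 +\int\Psi\,d(\Lambda-Lv)+Q(v-V).
\end{multline}
The last three terms are nonnegative, by Lemma~\ref{lem:Z}, Lemma~\ref{lem:Psi} and Theorem~\ref{thm:Q}. They all vanish if $v=V$, and the last one vanishes only then.
\end{proof}

To prove Theorem~\ref{thm:AB}, write $v=u^{m-1}$, $b=b[v]$ and $w=Lv=-\Delta p$. Equation~\eqref{eq:main} reads $u_t=b\cdot\nabla u-uw$, so that
\begin{equation}\label{eq:v}
 v_t=b\cdot\nabla v-(m-1)vw=\nabla\cdot(vb)-(m-2)vw .
\end{equation}
Suppose that $w(\cdot,t)$ attains a positive maximum $\Lambda$ at $x$. Then $\nabla w(x)=0$, and by~\eqref{eq:Tdiv}
\[
 L\nabla\cdot(vb)(x)=-\T_x\big(v\,(b-b(x))\big).
\]
Also
\[
 L(vw)(x)=\Lambda^2+\int K(y-x)\,v(y)\,(\Lambda-w(y))\,dy .
\]
Since $\frac{N+2\sigma}N+m-2=\frac1{N\beta}$, applying $L$ to~\eqref{eq:v} gives
\begin{equation}\label{eq:wt}
 w_t(x)=-\frac{\Lambda^2}{N\beta}-\mathcal D(v),
\end{equation}
where
\begin{multline}\label{eq:D}
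 \mathcal D(v)=\T_x\big(v\,(b-b(x))\big)-\frac{N+2\sigma}N\Lambda^2\\
 +(m-2)\int K(y-x)\,v(y)\,d(\Lambda-Lv)(y).
\end{multline}
These formulas hold for all $m>1$ and $s\in(0,1)$. Under~\eqref{eq:range}, Theorem~\ref{thm:static} gives $\mathcal D(v)\ge0$.

The function $\Lambda(t)=\sup_xw(x,t)$ is locally Lipschitz. The supremum is attained when it is positive, because $w\to0$ at infinity. At such a time, if $\Lambda'(t)$ exists, it equals $w_t$ at a maximum point. Thus $\Lambda'\le-\Lambda^2/(N\beta)$ almost everywhere on $\{\Lambda>0\}$. Integration gives~\eqref{eq:prop}, and Theorem~\ref{thm:AB} is proved.

\begin{remark}
Along a particle path $\dot x=-\nabla p(x,t)$ we have $\frac d{dt}\log u=-w$. So~\eqref{eq:AB} is equivalent to the Harnack inequality
\[
 u(x(t_2),t_2)\ge(t_1/t_2)^{N\beta}\,u(x(t_1),t_1),\qquad 0<t_1<t_2,
\]
which is an equality for the solutions~\eqref{eq:Bar}.
\end{remark}

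\begin{remark}
For $m=2$, adding a viscosity $\delta\Delta u$ to the equation adds the term $\delta\Delta w(x)\le0$ to~\eqref{eq:wt}. The estimate therefore also holds, uniformly in $\delta$, for smooth nonnegative decaying solutions of the regularized equation used in~\cite{BIK}.
\end{remark}

\section{The estimate for weak solutions with measure data}\label{sec:weak}

As for the PME, solutions with vacuum are obtained by lifting the data. Let $u_0$ be a nonnegative measure of finite mass $M$. Let $u_n$ be global positive classical solutions with $\varepsilon_n\to0$ and $u_n(0)-\varepsilon_n\to u_0$ against bounded continuous functions. Such sequences exist by Appendix~\ref{app:exist}.

\begin{theorem}\label{thm:weak}
Let $N\ge 2$ and assume~\eqref{eq:range}. A subsequence of $u_n-\varepsilon_n$ converges in $L^1(\R^N)$, locally uniformly in $t>0$. Every such limit $u$ is a distributional solution of~\eqref{eq:main} with mass $M$ and initial trace $u_0$. Moreover, with $v=u^{m-1}$:
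\begin{enumerate}[(a)]
\item for every $t>0$, $Lv(t)\le N\beta/t$ in the sense of distributions;
\item for every $t>0$, $v(t)\in W^{1,1}_{\rm loc}$ and $\|v(t)\|_{\dot H^\sigma}^2\le\frac{N\beta}t\int v(t)\,dx$;
\item the function $t^{-N\beta}\int(t^{N\beta}u-k)_+\,dx$ is nondecreasing in $t$ for every $k>0$, and $t^{-N\beta}|\{u(t)>0\}|$ is nonincreasing.
\end{enumerate}
\end{theorem}

We first derive uniform bounds, dropping the index $n$. Write $\tilde u=u-\varepsilon$ and $\tilde v=v-\varepsilon^{m-1}$. Constants may depend on a bound for the conserved mass of $\tilde u$. Suppose that $A=\max u(t)\ge4\varepsilon$. The set $E=\{u(t)>A/2\}$ has measure at most $C/A$. At a maximum point $x$ of $u(t)$, Theorem~\ref{thm:AB} gives
\[
 \frac{N\beta}t\ge cA^{m-1}\int_{\R^N\setminus E}K(y-x)\,dy\ge cA^{m-1}|E|^{-2\sigma/N}\ge cA^{1/(N\beta)} .
\]
Hence, for $t\le\varepsilon^{-1/(N\beta)}$,
\begin{equation}\label{eq:sup}
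 u\le Ct^{-N\beta},\qquad \tilde v\le Ct^{-N\beta(m-2)}\tilde u .
\end{equation}
Multiplying~\eqref{eq:AB} by $\tilde v\ge0$ and integrating, we also get
\begin{equation}\label{eq:Hs}
 \|\tilde v\|_{\dot H^\sigma}^2\le\frac{N\beta}t\int\tilde v\,dx\le Ct^{-1-N\beta(m-2)} .
\end{equation}
Since $\|b\|_2=\|\tilde v\|_{\dot H^{2\sigma-1}}$ and $0<2\sigma-1<\sigma$, interpolation between~\eqref{eq:Hs} and the $L^2$ bound from~\eqref{eq:sup} yields
\[
 \|b\|_2\le Ct^{-N\beta(m-3/2)-(2\sigma-1)\beta},\qquad \|\tilde u\,b\|_1\le Ct^{\beta-1}.
\]
The equation $\tilde u_t=\nabla\cdot(\tilde u\,b)-\varepsilon L\tilde v$ now gives, for $\varphi\in C_c^\infty(\R^N)$,
\begin{equation}\label{eq:time}
 \Big|\frac d{dt}\int\varphi\,\tilde u\,dx\Big|\le Ct^{\beta-1}\|\nabla\varphi\|_\infty+C\varepsilon\,t^{-N\beta(m-2)}\|L\varphi\|_\infty .
\end{equation}
Both powers of $t$ are integrable at $t=0$.

Let $t$ range over a compact subset of $(0,\infty)$. By~\eqref{eq:sup} and~\eqref{eq:Hs}, the functions $\tilde u_n(t)$ are precompact in $L^1_{\rm loc}$. They are tight, by conservation of mass and~\eqref{eq:time} applied to wide cut-off functions. They are also weakly equicontinuous in $t$ by~\eqref{eq:time}. The Arzel\`a--Ascoli theorem gives the convergent subsequence. Along it, $\tilde u_n(t)$ and $\tilde v_n(t)$ converge in $L^2$ by~\eqref{eq:sup}, and so does $b[v_n(t)]$ by interpolation with~\eqref{eq:Hs}. We can therefore pass to the limit in the equation, in~\eqref{eq:AB} and in~\eqref{eq:Hs}. The initial trace is identified by integrating~\eqref{eq:time}.

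By (a), $Lv(t)$ is a Radon measure. So $v(t)$ is locally the sum of a smooth function and the Riesz potential of order $2\sigma>1$ of a finite measure. This gives $v(t)\in W^{1,1}_{\rm loc}$ and completes (b).

For (c), let $G$ be smooth, convex and zero near the origin, and put $\rho=t^{N\beta}u_n$. For large $n$, $G(\rho)$ has compact support, and the equation $u_t=b\cdot\nabla u-uw$ gives
\[
 \frac d{dt}\Big(t^{-N\beta}\!\int G(\rho)\,dx\Big)=t^{-N\beta}\!\int\big(\rho G'(\rho)-G(\rho)\big)\Big(\frac{N\beta}t-Lv_n\Big)dx\ge0 .
\]
Letting $G\to(\cdot-k)_+$ and $n\to\infty$ proves the first assertion. By conservation of mass, $t^{-N\beta}\int\min(t^{N\beta}u/k,1)\,dx$ is then nonincreasing, and the second assertion follows as $k\to0$. This proves Theorem~\ref{thm:weak}.

\begin{remark}
For the solutions~\eqref{eq:Bar}, the inequality in (b) is an equality and the quantities in (c) are constant. The constant $N\beta$ cannot be lowered even for positive classical solutions. Indeed, a smaller constant $\beta'$ would make $t^{\beta'}\|u(t)\|_\infty$ nondecreasing for their limits, by the proof of (c), and this contradicts~\eqref{eq:sup}.
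\end{remark}

\section{Counterexamples for \texorpdfstring{$m<2$}{m<2} and for \texorpdfstring{$s(N+4-2s)>4$}{large s}}\label{sec:counter}

For the PME, the analogue of~\eqref{eq:prop} holds for all $m>1$ in all dimensions. With fractional pressure, restrictions on both parameters are unavoidable.

\begin{theorem}\label{thm:counter}
Let $N\ge2$, $0<s<1$ and $m>1$. Suppose that $m<2$ or $s(N+4-2s)>4$. Then there is a smooth positive function $v$, equal to its minimum outside a compact set, such that $Lv$ attains a positive maximum $\Lambda$ at a point $x$ where $\mathcal D(v)<0$. By~\eqref{eq:wt}, any positive classical solution with $u(0)^{m-1}=v$ violates~\eqref{eq:prop}, with $t_0=N\beta/\Lambda$, for all small $t>0$.
\end{theorem}

\subsection{Perturbed Barenblatt profiles}
Let $V$ be a profile~\eqref{eq:cap} and $x\in\Omega$. By Lemma~\ref{lem:Z}, $p_0=(-\Delta)^{-s}V$ equals a quadratic polynomial $q$ in $\overline\Omega$, with $\Delta q=-\Lambda$, and $p_0>q$ outside $\overline\Omega$. Thus $p_0$ solves an obstacle problem, as in~\cite{CV2}. We perturb the obstacle.

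Take $\phi\in C_c^\infty(\R^N)$ with $\Delta\phi\ge0$ near $\overline\Omega$ and $\Delta\phi=0$ near $x$. For small $\delta>0$, let $p_\delta\in\dot H^s$ be the solution, vanishing at infinity, of
\[
 v_\delta:=(-\Delta)^sp_\delta\ge0,\qquad \zeta_\delta:=p_\delta-q-\delta\phi\ge0,\qquad v_\delta\zeta_\delta=0 .
\]
By Silvestre's theorem~\cite{Silvestre}, $p_\delta\in C^{1,\theta}$ for all $\theta<s$, so $v_\delta$ is continuous. The comparison principle for the obstacle problem and the inequality $\int(v_\delta-V)(\zeta_\delta-\zeta_0)\le0$ give
\begin{equation}\label{eq:stab}
 \|p_\delta-p_0\|_\infty\le\delta\|\phi\|_\infty,\qquad \|v_\delta-V\|_{\dot H^{-s}}\le\delta\|\phi\|_{\dot H^s}.
\end{equation}
In particular, the support of $v_\delta$ lies in any given neighbourhood of $\overline\Omega$ when $\delta$ is small.

On the set $\{\zeta_\delta>0\}$ we have $Lv_\delta\le0$, and hence $\Delta\zeta_\delta\ge\Lambda/2$. This has two consequences, as observed in~\cite{BFR}. First, $\zeta_\delta$ is subharmonic, and it follows that $Lv_\delta\le\Lambda$ in $\R^N$. Second, $\zeta_\delta(y)>0$ implies $\sup_{B_r(y)}\zeta_\delta\ge\Lambda r^2/(4N)$. As $\zeta_\delta\le C\delta$ in $\Omega$, the function $\zeta_\delta$ vanishes on any given compact subset of $\Omega$ for small $\delta$. In particular $v_\delta$ is smooth and $Lv_\delta=\Lambda$ near $x$.

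On the open set $\{v_\delta>0\}$ we have $b[v_\delta]=\nabla q+\delta\nabla\phi$ and $\Lambda-Lv_\delta=\delta\Delta\phi$. By~\eqref{eq:D} and~\eqref{eq:Tdil},
\begin{equation}\label{eq:Ddelta}
 \frac{\mathcal D(v_\delta)}\delta=\T_x\big(v_\delta(\nabla\phi-\nabla\phi(x))\big)+(m-2)\int K(y-x)\,v_\delta\,\Delta\phi\,dy .
\end{equation}
It suffices to make this negative. Indeed, mollify $v_\delta$ and add a small positive constant. The resulting function $v$ has $Lv\le\Lambda$, with equality near $x$. As the regularization is removed, $v$ and $b[v]$ converge uniformly, and smoothly near $x$, while the nonnegative measures $\Lambda-Lv$ converge weakly. Hence $\mathcal D(v)\to\mathcal D(v_\delta)$.

For a ball or a half-space $\Omega$, let $\Pi_\Omega\phi$ be the unique element of $\dot H^{-s}$ that is supported in $\overline\Omega$ and whose Riesz potential equals $\phi$ in $\Omega$. It is the orthogonal projection of $(-\Delta)^s\phi$ onto the closure of $C_c^\infty(\Omega)$. By~\eqref{eq:stab} and the properties above,
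\begin{equation}\label{eq:lin}
 (v_\delta-V)/\delta\rightharpoonup\Pi_\Omega\phi\qquad\text{in }\dot H^{-s}.
\end{equation}
The convergence is smooth near $x$, since the potentials of all these functions equal $\phi$ there. So we can use~\eqref{eq:lin} to expand~\eqref{eq:Ddelta} in $\delta$.

\subsection{The case \texorpdfstring{$1<m<2$}{1<m<2}}
Take $x=0$. By Lemma~\ref{lem:Psi},
\[
 \lim_{\delta\to0}\frac{\mathcal D(v_\delta)}\delta=\int\big(\Psi-(2-m)KV\big)\Delta\phi\,dy .
\]
At distance $d$ from $\partial\Omega$ we have $\Psi=O(d)$, whereas $V\ge cd^\sigma$. The limit is therefore negative if, near $\overline\Omega$, $\phi$ solves $\Delta\phi=f$ with a bump function $f\ge0$ supported in $\Omega$ close to $\partial\Omega$.

\subsection{The case \texorpdfstring{$s(N+4-2s)>4$}{of large s}}
Now let $\phi$ be harmonic near $\overline\Omega$. The first order term vanishes by Lemma~\ref{lem:Psi}, and
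\[
 \lim_{\delta\to0}\frac{\mathcal D(v_\delta)}{\delta^2}=\mathcal R_\Omega(\phi):=\T_x\big(\Pi_\Omega\phi\,(\nabla\phi-\nabla\phi(x))\big).
\]
If balls $\Omega_j$ increase to the half-space $\mathbb H=\{y_1>0\}$, then $\Pi_{\Omega_j}\phi\to\Pi_{\mathbb H}\phi$ in $\dot H^{-s}$ and smoothly near $x$. So it is enough to find $x\in\mathbb H$ and a Schwartz function $\phi$, harmonic for $y_1>-1$, with $\mathcal R_{\mathbb H}(\phi)<0$. We choose $\phi$ so as to create short ripples on the free boundary.

Write $y=(y_1,y')$ and $\nu=N+4-2s$. Let $A(y')=\int e^{iy'\cdot\xi}\widehat A(\xi)\,d\xi$ be real, with $\widehat A\in C_c^\infty(\R^{N-1})$, and suppose that $A$ vanishes at the origin to a high order $J$. For small $h>0$ and $\theta\in\{0,s\}$, put $\lambda=|e_2+h\xi|$ and
\[
 A_\theta(y,h)=\int\lambda^\theta\,e^{iy'\cdot\xi-y_1(\lambda-1)/h}\,\widehat A(\xi)\,d\xi,\qquad \phi=e^{(iy_2-y_1)/h}A_0 .
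\]
The function $\phi$ is harmonic, and we cut it off in the region $y_1<-1$. The factorization $k^2-\partial^2=(k+\partial)(k-\partial)$ in one variable gives
\[
 (k^2-\partial^2)^{-s}\big[z_+^{-s}e^{-kz}\big]=\Gamma(\sigma)(2k)^{-s}e^{-kz}\qquad\text{for }z>0 .
\]
Applying this with $k=\lambda/h$, we find
\[
 \Pi_{\mathbb H}\phi=\frac{(2/h)^s}{\Gamma(\sigma)}\,(y_1)_+^{-s}\,e^{(iy_2-y_1)/h}A_s .
\]
Take $x=h^2e_1$. We compute
\[
 \mathcal R:=\mathcal R_{\mathbb H}(\Re\phi)+\mathcal R_{\mathbb H}(\Im\phi)=\Re\T_x\big(\overline{\Pi_{\mathbb H}\phi}\,(\nabla\phi-\nabla\phi(x))\big).
\]

The Taylor coefficients of order $j$ of $A_\theta$ at $(y,h)=(0,0)$ are moments of $\widehat A$ of degree $j$. Hence $A_\theta$ vanishes there to order $J$. Fix $\vartheta=1/(2\nu+4)$. The region $|y'|<h^\vartheta$, and the terms containing $\nabla\phi(x)$ or $D^2\phi(x)$, contribute $O(h^{\vartheta J-C})$ to $\mathcal R$, with an exponent $C$ independent of $J$. They are negligible when $J$ is large.

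In the remaining region set $y_1=h\tau$. Then
\[
 A_\theta=A+ih(\tau-\theta)\partial_2A+O(h^2),
\]
where the remainder decays rapidly in $y'$ and grows more slowly than $e^{\tau/2}$. It follows that
\begin{multline*}
 \Re\Big[\overline{A_s}\;e^{-(iy_2-y_1)/h}\,(y-x)\cdot\nabla\phi\Big]\\
 =A\,y'\cdot\nabla A-s\,y_2A\,\partial_2A-\tau A^2+O(h).
\end{multline*}
Since $X(y-x)=c_0|y-x|^{-\nu}(y-x)$, there is a constant $c>0$ such that
\begin{multline*}
 \lim_{h\to0}h^{2s-1}\mathcal R\\
 =c\int_0^\infty\!\!\int\tau^{-s}e^{-2\tau}|y'|^{-\nu}\big(A\,y'\cdot\nabla A-s\,y_2A\,\partial_2A-\tau A^2\big)\,dy'd\tau .
\end{multline*}
The mean of $\tau$ for the weight $\tau^{-s}e^{-2\tau}$ is $\sigma/2$. After an integration by parts in $y'$, and using $(\nu-N+1)+s-\sigma=4$, the limit becomes a positive multiple of
\begin{equation}\label{eq:ripple}
 \int_{\R^{N-1}}\frac{A^2}{|y'|^\nu}\Big(4-s\nu\frac{y_2^2}{|y'|^2}\Big)\,dy' .
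\end{equation}
If $s\nu>4$, this integral is negative for $A=y_2^JB$ with $B$ a bump function concentrated near $e_2$. It remains negative when $B$ is replaced by a sufficiently close real Schwartz function with compactly supported Fourier transform. For this $A$ and small $h$, one of $\Re\phi$ and $\Im\phi$ has $\mathcal R_{\mathbb H}<0$. This proves Theorem~\ref{thm:counter}.

\section{Conclusion}

The Aronson--B\'enilan estimate survives the passage to a fractional pressure, with its sharp constant and in every dimension $N\ge2$, when $m\ge2$ and $s(N+4-2s)\le2$. The identity~\eqref{eq:identity} takes the place of the Bochner formula in the classical proof. Its remainder measures the deviation from a tangent Barenblatt profile, and the explicit form of that profile gives the signs of the linear terms.

Three questions are not settled here. First, the range $2<s(N+4-2s)\le4$ remains open; it contains $s=1/2$ for $2\le N\le5$. The Mellin multiplier of $Q$ changes sign there, so the terms of~\eqref{eq:identity} would have to be combined. Second, the counterexamples disprove~\eqref{eq:prop}, but they do not exclude the weaker bound~\eqref{eq:AB}. Third, Theorem~\ref{thm:weak} concerns limits of positive solutions. We do not prove uniqueness, and we make no claim about weak solutions that do not arise in this way.

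\appendix
\section{Existence of positive classical solutions}\label{app:exist}

Let $0<s<1/2$ and $m>1$, and let $u(0)-\varepsilon$ be nonnegative, integrable and in every $H^k$. We show that~\eqref{eq:main} has a global positive classical solution, and that $\int(u-\varepsilon)\,dx$ is conserved. We work with~\eqref{eq:v} and write $\|v\|_k$ for the $H^k$ norm of $v-\varepsilon^{m-1}$. Constants may depend on $\varepsilon$ and on the datum. The maximum principle gives $\varepsilon^{m-1}\le v\le\sup v(0)$.

\subsection*{Energy estimate}
Fix an integer $j>N/2+3$. Apply $\partial^\alpha$, $|\alpha|\le j$, to~\eqref{eq:v} and multiply by $L\partial^\alpha v$. The leading term is $-(m-1)\int v|L\partial^\alpha v|^2$. As $w=-\nabla\cdot b$, the other terms of the differentiated equation are products $D^i\nabla v\,D^{i'}b$ with $i+i'\le j$. By Moser's inequality and~\eqref{eq:b}, their $L^2$ norms are at most $C\|v\|_{W^{1,\infty}}\|v\|_{j+1}$. Adding the $L^2$ estimate, we get
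\begin{equation}\label{eq:energy}
 \frac d{dt}E_j+c\|v\|_{j+2\sigma}^2\le C\big(1+\|v\|_{W^{1,\infty}}^2\big)\|v\|_{j+1}^2,\qquad E_j\simeq\|v\|_{j+\sigma}^2 .
\end{equation}
Since $2\sigma>1$, interpolation closes this estimate for a short time. It holds uniformly when a small viscosity is added to~\eqref{eq:v}, which makes the equation semilinear parabolic. This gives a local solution. By~\eqref{eq:energy}, the solution stays in every $H^k$ as long as $\|v\|_{W^{1,\infty}}$ is bounded.

\subsection*{H\"older estimate}
We use the modulus of continuity method of Kiselev, Nazarov and Volberg~\cite{KNV}. Fix any $\theta\in(0,1)$ and let
\[
 \omega(\xi)=\vartheta\log\big(1+(\xi/\delta)^\theta\big).
\]
This function is concave, with $\xi\omega'(\xi)\le\vartheta$ and $\omega(2\xi)\le2^\theta\omega(\xi)$. Given $\vartheta>0$, choose $\delta$ so small that $|v(x)-v(y)|<\omega(|x-y|)$ for $x\ne y$ at $t=0$.

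Suppose that this inequality fails later. Since $\omega'(0)=\omega(\infty)=\infty$ and $v$ tends to a constant at infinity, there are a first time and points $x\ne y$ with $v(x)-v(y)=\omega(\xi)$, where $e=x-y$ and $\xi=|e|$. Put
\[
 d(z)=\omega(\xi)-v(x+z)+v(y+z),\qquad D=Lv(x)-Lv(y)=\int Kd\,dz .
\]
Then $0\le d\le2\omega(\xi)$, and
\[
 d(z)+d(z+e)\ge2\omega(\xi)-\omega(2\xi)\ge(2-2^\theta)\omega(\xi).
\]
Integrating over $|z|<\xi$ gives $D\ge c\,\omega(\xi)\xi^{-2\sigma}$. By~\eqref{eq:b},
\[
 |b(x)-b(y)|\le\int|z|Kd\,dz\le\xi D+C\omega(\xi)\xi^{1-2\sigma}\le C\xi D .
\]
We also have $\nabla v(x)=\nabla v(y)=\omega'(\xi)e/\xi$. Finally, the bound $v(x+z)-v(x)\le\omega'(\xi)(|e+z|-\xi)$ gives $-Lv(x)\le C\vartheta\xi^{-2\sigma}$. Therefore
\begin{align*}
 \partial_t\big(v(x)-v(y)\big)&=(b(x)-b(y))\cdot\nabla v(x)-(m-1)\big(v(y)D+\omega(\xi)Lv(x)\big)\\
 &\le\big(C\vartheta-(m-1)\varepsilon^{m-1}\big)D ,
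\end{align*}
with $C$ independent of $\vartheta$ and $\delta$. This is negative for small $\vartheta$, a contradiction. So $v$ is bounded in $C^\theta$, uniformly in time.

\subsection*{Continuation and conservation of mass}
The norm $\|v\|_0$ is bounded, because
\[
 \frac d{dt}\int(u-\varepsilon)^2dx=-\int(u^2-\varepsilon^2)\,Lv\,dx\le0 .
\]
Interpolation then gives
\[
 \|v\|_{W^{1,\infty}}\le C(1+\|v\|_{j+2\sigma})^{1-\theta},\qquad \|v\|_{j+1}\le C\|v\|_{j+2\sigma}^{(j+1)/(j+2\sigma)} .
\]
For $\theta$ close to $1$ the two exponents add up to less than one, and~\eqref{eq:energy} gives $\frac d{dt}E_j\le C$. The solution is thus global.

Lastly, for $R\ge1$ the weight $\varphi_R=(1+|x/R|^2)^{-(N+1)/2}$ satisfies $|\nabla\varphi_R|+|L\varphi_R|\le C\varphi_R/R$. On bounded time intervals this gives
\[
 \Big|\frac d{dt}\int\varphi_R\,(u-\varepsilon)\,dx\Big|\le\frac CR\int\varphi_R\,(u-\varepsilon)\,dx .
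\]
Gronwall's lemma and the limit $R\to\infty$ show that $\int(u-\varepsilon)\,dx$ is constant.

\end{document}
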